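\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Restriction functor and Green formula: a short proof]{Restriction functor and Green formula: a short proof via block matrices}
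\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{16G20 (primary), 17B37, 14F20 (secondary).}

\keywords{Hall algebra, Green formula, restriction functor, weights, Weil complex.}

\begin{abstract}
In this paper, we give a short proof of the theorem of Xiao, Xu and Zhao that Lusztig's induction and restriction functors are compatible on all simple perverse sheaves. The proof consists of deleting one corner of a block matrix and contracting two vector bundles. Beyond the six functors, it quotes only the basic properties of weights. By a separate argument, we show that the isomorphism can be chosen to commute with Frobenius.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ringel (\cite{Ringel}) attached to a quiver $Q$ and a finite field $\Fq$ an algebra whose structure constants count subrepresentations. For a Dynkin quiver he identified it with the positive part of a quantum group. Green (\cite{Green}) treated the composition subalgebra beyond Dynkin type by constructing a comultiplication. Its compatibility with the product amounts to an identity among Hall numbers, known as the Green formula.

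In Lusztig's geometric construction (\cite{Lusztig}), the product and the coproduct become an induction functor $*$ and a restriction functor $\bD$ on equivariant complexes over the representation spaces of $Q$. Lusztig proved their compatibility for the complexes that come from flag varieties. Xiao, Xu and Zhao (\cite[Theorem 4.8]{XXZ}) extended it to arbitrary simple perverse sheaves $\cL_1,\cL_2$ with mixed Weil structures:
\begin{equation}\label{formula}
\bD_{u,v}(\cL_1*\cL_2)\cong\bigoplus_{(\alpha',\alpha'',\beta',\beta'')\in\mathcal N}\bD_{\alpha',\alpha''}(\cL_1)*\bD_{\beta',\beta''}(\cL_2).
\end{equation}
The notation is explained in Section 2. Their proof combines four theorems. Both sides are semisimple by the decomposition theorem (\cite{BBD}) and Braden's theorem (\cite{Braden}). Their trace functions agree by the Green formula over every $\mathbb{F}_{q^n}$. Finally, trace functions determine classes in the Grothendieck group.

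Fang, Lan and Xiao (\cite{FLX}) found a proof which avoids trace functions and the Green formula. It still quotes the decomposition theorem and Braden's theorem. It transforms the two sides separately through auxiliary varieties, and then compares them by methods modelled on those of Green and Ringel. Shen and Xiao (\cite{SX}) deduce iterated versions from this result. Recently Bu and Hennecart (\cite{BH}) constructed Mackey filtrations for a large class of smooth stacks, using the theory of component lattices. For their splitting and the case of quivers, see \cite[Theorem 4.13, Example 5.2]{BH}.

We prove (\ref{formula}) as Theorem \ref{main}, from two short computations. The first, Lemma \ref{corner}, says that the correspondences defining the two sides differ, stratum by stratum, by one corner of a $4\times4$ block matrix. This replaces both Green's count and the comparison in \cite{FLX}, and it involves no extension groups. The second, Lemma \ref{pure}, shows that restriction preserves purity. The relevant torus acts with weights $0$ and $\pm1$ only, so it is enough to contract two vector bundles onto their zero sections. None of the four theorems above is quoted, and no complex has to be shown semisimple. The one deep input is Deligne's theory of weights, on which \cite{XXZ} and \cite{FLX} also rest.

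Several ideas are borrowed. The plan of stratifying by relative position and splitting by weights is Lusztig's (\cite[Section 4]{Lusztig}), and is also that of \cite{FLX}. The filtration in Proposition \ref{filtration} is not new (\cite{FLX}, \cite{BH}). The morphism in Lemma \ref{corner} is the map from $3\times3$ squares to frames in Dyckerhoff's account of Green's theorem (\cite{Dyck}), and Green's twist is interpreted through relative dimensions in \cite{GGK}. Lemma \ref{contraction} is the classical contraction lemma (see \cite{Springer}), and the compactification in Lemma \ref{pure} is adapted from \cite{Braden}. Our contribution to Theorem \ref{main} is the reduction of the whole proof to these computations, which are given in full.

Section 2 fixes the notation and writes the two functors in terms of quotient stacks. Sections 3 and 4 contain the proof. Like the arguments by semisimplicity, it gives an isomorphism over $\overline{\mathbb F}_q$. Formula (\ref{formula}) can also be read as an isomorphism commuting with Frobenius. We know of no earlier proof of that stronger statement, and we prove it in Section 5, using the Fourier transform and the hard Lefschetz theorem. In Section 6, the Green formula is obtained as a corollary.

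\section{A revisit of Lusztig's functors via quotient stacks}

Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver, possibly with loops and cycles. Its Euler form is
$$\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{h\in Q_1}\alpha_{s(h)}\beta_{t(h)}.$$
Put $|\alpha|=\sum_i\alpha_i$ and $\mathbb K=\overline{\mathbb F}_q$. Fix a prime $l\nmid q$ and an isomorphism $\iota:\Ql\to\mathbb C$.

Varieties, groups and complexes are defined over $\Fq$ unless we say otherwise. For a quotient stack $\mathfrak X=[Y/G]$, let $\D(\mathfrak X)$ be the $G$-equivariant bounded derived category of $\iota$-mixed $\Ql$-complexes on $Y$. Weights and perversity refer to the underlying complex on $Y$. We use base change and the projection and K\"unneth formulas on such stacks (\cite{LO}, \cite{LZ}). We write $\{n\}=[2n](n)$; this operation preserves weights.

We need three facts on weights. They are \cite[5.3.4, 5.1.14, 5.1.15]{BBD}; see \cite[II.12, III.9, III.10]{KW} for $\iota$-weights.
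\begin{enumerate}
\item[(W1)] A simple mixed perverse sheaf is pure.
\item[(W2)] For a morphism $f$ of varieties, $f^*$ and $f_!$ preserve the condition of having weights $\le w$, while $f_*$ and $f^!$ preserve that of having weights $\ge w$. External products of pure complexes are pure, and the weights add.
\item[(W3)] If $\mathcal A$ and $\mathcal C$ are pure of the same weight, every morphism $\mathcal C\to\mathcal A[1]$ becomes zero over $\mathbb K$.
\end{enumerate}
By (W2), smooth inverse images and proper representable direct images preserve purity and weight, also on stacks. Fact (W3) holds on $[Y/G]$ because the morphisms in question can be computed on the variety $(Y\times U)/G$, for a sufficiently acyclic smooth free $G$-variety $U$ (\cite{BL}).

\begin{lemma}\label{affine}
Let $f$ be a smooth morphism of quotient stacks whose geometric fibres have the form $[\mathbb A^r/\mathbb G_a^d]$. Then $f_!f^*\cong\mathrm{id}\{d-r\}$.
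\end{lemma}
\begin{proof}
We show that the trace map $f_!f^*\{r-d\}\to\mathrm{id}$ is invertible. By base change and the projection formula, it suffices to treat the constant sheaf on a geometric fibre. For $d=0$ this is the compactly supported cohomology of $\mathbb A^r$. In general, the case $d=0$ applies to the first map and to the composite in $\mathbb A^r\to[\mathbb A^r/\mathbb G_a^d]\to\mathrm{pt}$. Hence the trace of the second map is invertible too.
\end{proof}

For $\alpha\in\mathbb NQ_0$, fix a $Q_0$-graded space $V_\alpha$ of dimension vector $\alpha$ and put
$$\E_\alpha=\bigoplus_{h\in Q_1}\Hom(V_{\alpha,s(h)},V_{\alpha,t(h)}),\qquad G_\alpha=\prod_{i\in Q_0}GL(V_{\alpha,i}),\qquad \fM_\alpha=[\E_\alpha/G_\alpha].$$
Identify $V_{\alpha+\beta}$ with $V_\alpha\oplus V_\beta$. Let $F_{\alpha,\beta}\subset\E_{\alpha+\beta}$ and $P_{\alpha,\beta}\subset G_{\alpha+\beta}$ consist of the elements preserving $V_\beta$. Let $\E''$ be the variety of pairs $(x,W)$, where $x\in\E_{\alpha+\beta}$ and $W$ is an $x$-stable graded subspace of dimension vector $\beta$. Let $\E'$ classify such pairs together with graded isomorphisms $V_{\alpha+\beta}/W\cong V_\alpha$ and $W\cong V_\beta$. The natural maps
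$$\E_\alpha\times\E_\beta\xleftarrow{p_1}\E'\xrightarrow{p_2}\E''\xrightarrow{p_3}\E_{\alpha+\beta},\qquad
\E_\alpha\times\E_\beta\xleftarrow{\kappa}F_{\alpha,\beta}\xrightarrow{i}\E_{\alpha+\beta}$$
define induction and restriction:
$$\cL_1*\cL_2=p_{3!}(p_2)_\flat\, p_1^*(\cL_1\boxtimes\cL_2),\qquad
\bD_{\alpha,\beta}(\cL)=\kappa_!i^*\cL\,\{\textstyle\sum_i\alpha_i\beta_i\}.$$
Here $(p_2)_\flat$ is descent along the principal bundle $p_2$.\footnote{In the arXiv text of \cite{XXZ}, the shift and twist in $\bD$ are printed with the opposite sign. Our sign is the one required by the factor $q^{-\sum_i\alpha_i\beta_i}$ used there for functions. It is also forced by (\ref{formula}) for one vertex, no arrows and $\alpha=\beta=u=v=1$.}

The stack $\fS_{\alpha,\beta}=[\E''/G_{\alpha+\beta}]=[F_{\alpha,\beta}/P_{\alpha,\beta}]$ classifies representations $X$ with a subrepresentation $N$ of dimension vector $\beta$. Consider
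$$\fM_\alpha\times\fM_\beta\xleftarrow{\ p\ }\fS_{\alpha,\beta}\xrightarrow{\ e\ }\fM_{\alpha+\beta},\qquad p(X,N)=(X/N,N),\quad e(X,N)=X.$$
The map $p$ is smooth, and $e$ is representable and proper.

\begin{lemma}\label{stack}
We have $\cL_1*\cL_2\cong e_!p^*(\cL_1\boxtimes\cL_2)$ and $\bD_{\alpha,\beta}\cong p_!e^*$.
\end{lemma}
\begin{proof}
The maps $p_1$ and $p_3$ induce $p$ and $e$, which gives the first formula. The map $g:[F_{\alpha,\beta}/(G_\alpha\times G_\beta)]\to\fS_{\alpha,\beta}$ is smooth with fibres $P_{\alpha,\beta}/(G_\alpha\times G_\beta)\cong\mathbb A^{r}$, where $r=\sum_i\alpha_i\beta_i$. By Lemma \ref{affine}, $\kappa_!i^*=p_!g_!g^*e^*\cong p_!e^*\{-r\}$.
\end{proof}

Fix dimension vectors with $\alpha+\beta=u+v=\gamma$. Let $\mathcal N$ be the set of quadruples $\lambda=(\alpha',\alpha'',\beta',\beta'')$ of dimension vectors such that
$$\alpha=\alpha'+\alpha'',\quad\beta=\beta'+\beta'',\quad u=\alpha'+\beta',\quad v=\alpha''+\beta''.$$
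For $\lambda\in\mathcal N$, put $\fM_\lambda=\fM_{\alpha'}\times\fM_{\alpha''}\times\fM_{\beta'}\times\fM_{\beta''}$ and
$$\fS_\lambda=\fS_{\alpha',\alpha''}\times\fS_{\beta',\beta''},\qquad \fS'_\lambda=\fS_{\alpha',\beta'}\times\fS_{\alpha'',\beta''}.$$
Products of the maps $e$ and $p$, with the factors reordered for $p'_\lambda$, give
$$\fM_\alpha\times\fM_\beta\xleftarrow{e_\lambda}\fS_\lambda\xrightarrow{p_\lambda}\fM_\lambda\xleftarrow{p'_\lambda}\fS'_\lambda\xrightarrow{e'_\lambda}\fM_u\times\fM_v.$$
As in \cite{XXZ}, the product on the right of (\ref{formula}) is induction for two copies of $Q$, twisted by $\{\langle\alpha',\beta''\rangle\}$. In other words, the summand indexed by $\lambda$ is
\begin{equation}\label{summand}
\cK_\lambda=(e'_\lambda)_!(p'_\lambda)^*\cR_\lambda,\qquad
\cR_\lambda=\big(\bD_{\alpha',\alpha''}(\cL_1)\boxtimes\bD_{\beta',\beta''}(\cL_2)\big)\{\langle\alpha',\beta''\rangle\}.
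\end{equation}

\section{Induction and restriction via block matrices}

In this section, $\cL_1\in\D(\fM_\alpha)$ and $\cL_2\in\D(\fM_\beta)$ are arbitrary. The stack $\fZ=\fS_{\alpha,\beta}\times_{\fM_\gamma}\fS_{u,v}$ classifies triples $(X,N,N')$, where $N$ and $N'$ are subrepresentations of $X$ of dimension vectors $\beta$ and $v$. Define
$$\fM_\alpha\times\fM_\beta\xleftarrow{\ b\ }\fZ\xrightarrow{\ c\ }\fM_u\times\fM_v$$
by $b(X,N,N')=(X/N,N)$ and $c(X,N,N')=(X/N',N')$. Lemma \ref{stack} and base change give
\begin{equation}\label{left}
\bD_{u,v}(\cL_1*\cL_2)\cong c_!\mathcal F,\qquad\text{where }\mathcal F=b^*(\cL_1\boxtimes\cL_2).
\end{equation}

For $\lambda\in\mathcal N$, let $\fZ_\lambda\subset\fZ$ be the locally closed substack on which $N\to X/N'$ has constant rank $\beta'$. There $N\cap N'$ has dimension vector $\beta''$. A point of $\fZ_\lambda$ gives a point of $\fS_\lambda$, by taking the subrepresentations that $N'$ induces in $X/N$ and in $N$. Exchanging the roles of $N$ and $N'$ gives a point of $\fS'_\lambda$. Both points have the subquotients
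$$X/(N+N'),\qquad N'/(N\cap N'),\qquad N/(N\cap N'),\qquad N\cap N'.$$
So we obtain a morphism $f$ to $\fY_\lambda=\fS_\lambda\times_{\fM_\lambda}\fS'_\lambda$ and a diagram
$$
\xymatrix{
\fZ_\lambda\ar[r]^{f}&\fY_\lambda\ar[r]^{y'}\ar[d]_{y}&\fS'_\lambda\ar[r]^-{e'_\lambda}\ar[d]^{p'_\lambda}&\fM_u\times\fM_v\\
\fM_\alpha\times\fM_\beta&\fS_\lambda\ar[l]_-{e_\lambda}\ar[r]^{p_\lambda}&\fM_\lambda.&}
$$
On $\fZ_\lambda$ we have $b=e_\lambda yf$ and $c=e'_\lambda y'f$.

\begin{lemma}\label{corner}
We have $f_!f^*\cong\mathrm{id}\{\langle\alpha',\beta''\rangle\}$.
\end{lemma}
\begin{proof}
Write $V_\gamma=V_{\alpha'}\oplus V_{\alpha''}\oplus V_{\beta'}\oplus V_{\beta''}$. By a choice of basis, made locally in families, we can arrange $N=V_{\beta'}\oplus V_{\beta''}$ and $N'=V_{\alpha''}\oplus V_{\beta''}$. Hence $\fZ_\lambda=[A/H]$, where $A\subset\E_\gamma$ and $H\subset G_\gamma$ consist of the elements preserving these two subspaces. These are the elements of block form
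$$
\begin{pmatrix}
\bullet&0&0&0\\
\circ&\bullet&0&0\\
\diamond&0&\bullet&0\\
\star&\diamond&\circ&\bullet
\end{pmatrix}.
$$
Keeping only the blocks $\bullet,\circ$, in the space and in the group, gives $\fS_\lambda=[A_1/H_1]$. Keeping $\bullet,\diamond$ gives $\fS'_\lambda=[A_2/H_2]$, and keeping $\bullet$ gives $\fM_\lambda=[A_0/H_0]$. Since $H_1\to H_0$ is a split surjection,
$$\fY_\lambda=[\bar A/\bar H],\qquad \bar A=A_1\times_{A_0}A_2,\qquad\bar H=H_1\times_{H_0}H_2.$$
Thus $f$ is given by forgetting the corner $\star$. The linear map $A\to\bar A$ is onto, with kernel of dimension $r=\sum_h\alpha'_{s(h)}\beta''_{t(h)}$. The homomorphism $H\to\bar H$ is onto, with kernel $\mathbb G_a^d$, where $d=\sum_i\alpha'_i\beta''_i$. The base change of $f$ to $\bar A$ is therefore $[A/\mathbb G_a^d]\to\bar A$, which is smooth with fibres $[\mathbb A^r/\mathbb G_a^d]$. As $d-r=\langle\alpha',\beta''\rangle$, Lemma \ref{affine} gives the result.
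\end{proof}

\begin{Prop}\label{filtration}
Put $\cK_n=\bigoplus_{\lambda\in\mathcal N,\,|\beta''|=n}\cK_\lambda$. There are distinguished triangles
\begin{equation}\label{triangle}
\cK_{\le n-1}\longrightarrow\cK_{\le n}\longrightarrow\cK_n\xrightarrow{\ \partial_n\ }\cK_{\le n-1}[1]\qquad(n\ge0)
\end{equation}
in $\D(\fM_u\times\fM_v)$, with $\cK_{\le-1}=0$ and $\cK_{\le|\beta|}\cong\bD_{u,v}(\cL_1*\cL_2)$.
\end{Prop}
\begin{proof}
Lemma \ref{stack} and the K\"unneth formula identify $\cR_\lambda$ with the twist of $(p_\lambda)_!e_\lambda^*(\cL_1\boxtimes\cL_2)$ by $\{\langle\alpha',\beta''\rangle\}$. So Lemma \ref{corner} and base change give
\begin{equation}\label{piece}
(y'f)_!(\mathcal F|_{\fZ_\lambda})\cong y'_!y^*e_\lambda^*(\cL_1\boxtimes\cL_2)\{\langle\alpha',\beta''\rangle\}\cong(p'_\lambda)^*\cR_\lambda.
\end{equation}
Hence $c_!(\mathcal F|_{\fZ_\lambda})\cong\cK_\lambda$.

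The functions $\dim(N\cap N')_i$ are upper semicontinuous. So the locus $\fZ_{\le n}$ where their sum is at most $n$ is open. On $\fZ_{\le n}\setminus\fZ_{\le n-1}$ their sum is constant, so each of them is locally constant. The $\fZ_\lambda$ with $|\beta''|=n$ therefore partition this locus into open and closed pieces. Put $\cK_{\le n}=c_!(\mathcal F|_{\fZ_{\le n}})$. Then (\ref{triangle}) is the triangle of the open substack $\fZ_{\le n-1}\subset\fZ_{\le n}$ and its complement, and the last assertion is (\ref{left}).
\end{proof}

\section{The categorification of the Green formula}

It remains to split the triangles (\ref{triangle}). For this we show that their terms are pure.

\begin{lemma}\label{contraction}
Let $\pi:V\to B$ be a vector bundle over a variety, with zero section $z$. If $\cM\in\D(V)$ is equivariant for the scaling action of $\Gm$, then the restriction map $\pi_*\cM\to z^*\cM$ is an isomorphism.
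\end{lemma}
\begin{proof}
Let $j:V^\circ\to V$ be the complement of the zero section. We must show that $\pi_*j_!j^*\cM=0$. Let $\nu:\tilde V\to V$ be the blow-up of the zero section. There is a line bundle projection $\ell:\tilde V\to\mathbb P(V)$, and $j$ lifts to the complement $\tilde\jmath:V^\circ\to\tilde V$ of its zero section. By equivariance, $j^*\cM\cong\tilde\jmath^{\,*}\ell^*\bar\cM$ for a complex $\bar\cM$ on $\mathbb P(V)$.

Since $\nu$ is proper, $j_!=\nu_*\tilde\jmath_!$. Since $\pi\nu$ factors through $\ell$, it suffices to show that $\ell_*\tilde\jmath_!\tilde\jmath^{\,*}\ell^*\bar\cM=0$. Up to shift, this is the cone of the restriction $\ell_*\ell^*\bar\cM\to\bar\cM$ to the zero section. That map is invertible by homotopy invariance.
\end{proof}

\begin{lemma}\label{pure}
Let $\alpha,\beta$ be any dimension vectors. If $\cL\in\D(\fM_{\alpha+\beta})$ is pure of weight $w$, then so is $\bD_{\alpha,\beta}(\cL)$.
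\end{lemma}
\begin{proof}
Let $\Gm\subset G_{\alpha+\beta}$ scale $V_\beta$ and fix $V_\alpha$. The subspaces of $\E_{\alpha+\beta}$ on which $\zeta\in\Gm$ acts by $1,\zeta,\zeta^{-1}$ give
\begin{equation}\label{blocks}
\E_{\alpha+\beta}=B\times E^+\times E^-,\qquad B=\E_\alpha\times\E_\beta,\qquad F_{\alpha,\beta}=B\times E^+\times0.
\end{equation}
Let $\bar E=E^+\sqcup\mathbb P(E^+)$ be the projective completion of $E^+$. Let $\cL'$ be the extension of $\cL$ by zero to $B\times\bar E\times E^-$, and let $\Pi$ be the projection of this variety to $B$. We compute $\Pi_*\cL'$ in two ways.

First, factor $\Pi$ as the proper projection to $B\times E^-$ followed by the vector bundle $\pi:B\times E^-\to B$. Lemma \ref{contraction} for $\pi$ and proper base change give $\Pi_*\cL'\cong\kappa_!i^*\cL$.

Second, let $\sigma$ be the inclusion of $B\times0\times E^-$. Its complement $\Omega=B\times(\bar E\setminus0)\times E^-$ is the vector bundle $\mathcal O(1)\oplus E^-$ over $B\times\mathbb P(E^+)$, and $\zeta$ acts on both summands by $\zeta^{-1}$. Its zero section lies at infinity, where $\cL'$ vanishes. By Lemma \ref{contraction}, $(\Pi|_\Omega)_*(\cL'|_\Omega)=0$. The triangle of local cohomology along $\sigma$ now gives $\Pi_*\cL'\cong\pi_*\sigma^!\cL$.

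Thus $\kappa_!i^*\cL\cong\pi_*\sigma^!\cL$. By (W2), the left side has weights $\le w$ and the right side has weights $\ge w$.
\end{proof}

The theorem of \cite{XXZ} is stated for Weil complexes, that is, complexes $\cL$ over $\mathbb K$ with an isomorphism $F^*\cL\cong\cL$, where $F$ is the Frobenius map. Every complex over $\Fq$ defines one.

\begin{theorem}\label{main}
Let $\alpha+\beta=u+v$. Let $\cL_1$ and $\cL_2$ be simple $\iota$-mixed perverse Weil sheaves on $\E_\alpha$ and $\E_\beta$, equivariant for $G_\alpha$ and $G_\beta$. Then
$$\bD_{u,v}(\cL_1*\cL_2)\cong\bigoplus_{\lambda\in\mathcal N}\bD_{\alpha',\alpha''}(\cL_1)*\bD_{\beta',\beta''}(\cL_2)$$
in the $G_u\times G_v$-equivariant derived category of $\E_u\times\E_v$ over $\mathbb K$. The two sides also have the same class in the Grothendieck group of $\iota$-mixed Weil complexes.
\end{theorem}
\begin{proof}
A simple perverse Weil sheaf is the intermediate extension of an irreducible lisse Weil sheaf. So it is defined over $\Fq$ once its Weil structure is multiplied by a suitable scalar (\cite[1.3.4, 1.3.14]{WeilII}). Its equivariant structure descends as well, being unique for a connected group. Rescaling affects both sides of the formula in the same way. Hence we may assume $\cL_1\in\D(\fM_\alpha)$ and $\cL_2\in\D(\fM_\beta)$.

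Proposition \ref{filtration} gives the equality of classes. By (W1), $\cL_1$ and $\cL_2$ are pure. Let $w$ be the sum of their weights. By Lemma \ref{pure}, every $\cR_\lambda$ is pure of weight $w$. So is every $\cK_\lambda$, because $p'_\lambda$ is smooth and $e'_\lambda$ is proper. So is every $\cK_{\le n}$, being an iterated extension of these. By (W3), all the maps $\partial_n$ vanish over $\mathbb K$, and the triangles (\ref{triangle}) split there.
\end{proof}

The last paragraph uses only purity. The formula therefore holds for all pure complexes over $\Fq$, and for their direct sums.

\section{The Frobenius map and the splitting over $\Fq$}

Pure complexes need not be semisimple over $\Fq$, and there the semisimplicity of proper direct images of simple perverse sheaves is conjectural (see \cite{dCHL}). So a splitting that commutes with Frobenius needs a further argument. This section gives one, and it is not used elsewhere in the paper. We quote two more results.
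\begin{enumerate}
\item[(F)] Let $Y$ be a variety and $E$ a vector space. Let $\pr,\pr'$ be the projections of $Y\times E\times E^*$ to $Y\times E$ and $Y\times E^*$. Let $\mathcal A_\psi$ be the inverse image of a nontrivial Artin--Schreier sheaf under the pairing. The Fourier transform $\cL\mapsto\pr'_!(\pr^*\cL\otimes\mathcal A_\psi)[\dim E]$ is an equivalence of categories of perverse sheaves (\cite[1.3.2.3]{Laumon}).
\item[(L)] Let $\mathcal T$ be the direct image of a pure perverse sheaf under a projective morphism, and let $\omega$ be the first Chern class of a relatively ample line bundle. Then $\omega^k:{}^pH^{-k}\mathcal T\to{}^pH^k\mathcal T(k)$ is invertible for $k\ge0$ (\cite[5.4.10]{BBD}, \cite[IV.4]{KW}). It follows that $\mathcal T\cong\bigoplus_k{}^pH^k\mathcal T[-k]$ (\cite{Deligne}). This implication is formal, so it holds equivariantly and over $\Fq$.
\end{enumerate}

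The next lemma uses the Fourier transform to reduce to the classical computation of the intersection cohomology of a cone (compare \cite{BL}).

\begin{lemma}\label{split}
If $\cL\in\D(\fM_{\alpha+\beta})$ is a simple perverse sheaf, then $\bD_{\alpha,\beta}(\cL)$ is a direct sum of shifted perverse sheaves in $\D(\fM_\alpha\times\fM_\beta)$.
\end{lemma}
\begin{proof}
We use (\ref{blocks}) and work $G_\alpha\times G_\beta$-equivariantly. Let $\cM$ be the Fourier transform of $\cL$ along $E^+$. It lives on the vector bundle $V=B\times(E^+)^*\times E^-$ over $B$, on which $\zeta\in\Gm$ now acts by the single scalar $\zeta^{-1}$. By (F) and (W1), $\cM$ is simple, perverse and pure. With $z$ and $j$ as in Lemma \ref{contraction}, base change gives $z^*\cM\cong\kappa_!i^*\cL[\dim E^+]$.

If $\cM$ is supported on the zero section, then $z^*\cM$ is perverse and we are done. Otherwise $\cM=j_{!*}j^*\cM$, and \cite[1.4.23]{BBD} gives
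$$z^*\cM\cong({}^p\tau_{\le0}\,\mathcal C)[1],\qquad\text{where }\mathcal C=z^*j_*j^*\cM[-1].$$
The complex $j^*\cM[-1]$ is the inverse image of a pure perverse sheaf on $\mathbb P(V)$. Let $\mathcal T$ be the direct image of that sheaf on $B$, and let $\omega=c_1(\mathcal O(1))$. By Lemma \ref{contraction} applied to $j_*j^*\cM$, the complex $\mathcal C$ is the direct image of $j^*\cM[-1]$ on $B$. So the Gysin triangle of the $\Gm$-torsor $V^\circ\to\mathbb P(V)$ gives a triangle
$$\mathcal T\{-1\}\xrightarrow{\ \omega\ }\mathcal T\longrightarrow\mathcal C\longrightarrow\mathcal T\{-1\}[1].$$
By (L), the map $\omega:{}^pH^{k-2}\mathcal T(-1)\to{}^pH^k\mathcal T$ is injective for $k\le1$. For $k\le0$, the primitive part $\mathcal P^k=\ker\omega^{1-k}\subset{}^pH^k\mathcal T$ is a complement to its image. The splitting in (L) gives a composite $\bigoplus_{k\le0}\mathcal P^k[-k]\to\mathcal T\to\mathcal C$, which is therefore invertible on ${}^pH^k$ for all $k\le0$. It identifies its source with ${}^p\tau_{\le0}\,\mathcal C$.
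\end{proof}

We now compare leading coefficients in an equivariant parameter, in the manner of Atiyah and Bott (\cite{AB}).

\begin{theorem}\label{weil}
The isomorphism in Theorem \ref{main} can be chosen to be an isomorphism of Weil complexes.
\end{theorem}
\begin{proof}
As before, we may assume that $\cL_1$ and $\cL_2$ are defined over $\Fq$. We show that $\partial_n=0$ over $\Fq$.

Regard $N$ as a vector bundle on $\fZ$ and put $\eta=c_1(N)$. Cup product gives operators $\eta:\cK\to\cK\{1\}$ on all the terms $\cK$ of (\ref{triangle}), commuting with the three maps. On $\fZ_\lambda$, the class $\eta$ is the inverse image of a class $\eta_\lambda$ on $\fS'_\lambda$, namely the sum of the first Chern classes of the two universal subrepresentations. By (\ref{piece}) and the projection formula, $\eta$ acts on $\cK_\lambda$ through $\eta_\lambda$.

Let $\mathrm B\Gm$ be the stack of lines, and let $\theta$ be the first Chern class of the universal line. Define
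$$a:\mathrm B\Gm\times\fM_u\times\fM_v\to\fM_u\times\fM_v,\qquad a(\xi,X_1,X_2)=(X_1,\xi\otimes X_2),$$
and let $\pr$ be the projection which forgets $\xi$. Define $a$ and $\pr$ for $\fS'_\lambda$ and $\fM_\lambda$ in the same way, with $\xi$ acting on the factors $\fS_{\alpha'',\beta''}$ and $\fM_{\alpha''}\times\fM_{\beta''}$. These maps commute with $p'_\lambda$ and form Cartesian squares with $e'_\lambda$.

For a perverse sheaf $\mathcal P$ on $\fM_\lambda$, the objects $a^*\mathcal P$ and $\pr^*\mathcal P$ are two equivariant structures on one perverse sheaf, for one action of a connected group. So they are isomorphic. By Lemma \ref{split}, $\cR_\lambda$ is a sum of shifted perverse sheaves, and hence $a^*\cR_\lambda\cong\pr^*\cR_\lambda$. Also $a^*\eta_\lambda=\pr^*\eta_\lambda+|\beta''|\theta$. Base change in (\ref{summand}) therefore gives
\begin{equation}\label{eigen}
a^*\cK_n\cong\pr^*\cK_n,\qquad\text{under which}\quad a^*\eta=\pr^*\eta+n\theta.
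\end{equation}

For two complexes $\mathcal C,\mathcal A$ among the $\cK_n$ and $\cK_{\le n}$, put
$$H(\mathcal C,\mathcal A)=\bigoplus_{k,r\in\mathbb Z}\Hom(a^*\mathcal C,a^*\mathcal A[k](r)),\qquad D\phi=(a^*\eta)\circ\phi-\phi\circ(a^*\eta).$$
We have $\pr_*\pr^*\mathcal A\cong\bigoplus_{k\ge0}\mathcal A\{-k\}$ through the powers of $\theta$. So (\ref{eigen}) identifies $H(\cK_n,\cK_m)$ with the space of polynomials in $\theta$ with coefficients in $\bigoplus_{k,r}\Hom(\cK_n,\cK_m[k](r))$. On this space $D=(m-n)\theta+D_0$, where $D_0$ acts on the coefficients. The leading coefficient shows that $D$ is injective when $m\ne n$.

Assume inductively that $\partial_m=0$ for all $m<n$. For these $m$, the sequences
$$0\to H(\cK_n,\cK_{\le m-1})\to H(\cK_n,\cK_{\le m})\to H(\cK_n,\cK_m)\to0$$
are exact and compatible with $D$. Hence $D$ is injective on $H(\cK_n,\cK_{\le n-1})$. Since $\partial_n$ commutes with $\eta$, we have $D(a^*\partial_n)=0$, and so $a^*\partial_n=0$. The trivial line gives a section of $a$. Therefore $\partial_n=0$.
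\end{proof}

\section{Return to Ringel-Hall algebras}

The classes of simple perverse sheaves span the Grothendieck group of $\iota$-mixed Weil complexes. So Theorem \ref{main} gives the compatibility of product and coproduct on that whole group. We finish by recovering its numerical form.

For representations $L,M,N$ of $Q$ over $\Fq$, let $F^L_{MN}$ count the subrepresentations of $L$ isomorphic to $N$ with quotient isomorphic to $M$. Put $h_L^{MN}=|\mathrm{Ext}^1(M,N)_L|/|\Hom(M,N)|$, where the subscript selects the extensions with middle term $L$.

\begin{Cor}[Green \cite{Green}]
For all representations $M,N,M',N'$ of $Q$ over $\Fq$,
$$\sum_{[L]}F^L_{MN}h_L^{M'N'}=\sum_{[X],[Y_1],[Y_2],[Z]}q^{-\langle\underline{\dim}X,\underline{\dim}Z\rangle}F^{M'}_{XY_2}F^{N'}_{Y_1Z}h_M^{XY_1}h_N^{Y_2Z}.$$
\end{Cor}
\begin{proof}
Let $\cL_1$ and $\cL_2$ be the constant sheaves on the orbits of $M$ and $N$, extended by zero. The stabilizers are connected, so by Lang's theorem their trace functions are the characteristic functions of $[M]$ and $[N]$. A fibre of $e$ is a variety of subrepresentations. The fibre of $p$ over $(M,N)$ is the groupoid of extensions of $M$ by $N$, each with automorphism group $\Hom(M,N)$. By Lemma \ref{stack} and the trace formula, $*$ and $\bD$ thus act on trace functions with structure constants $F$ and $h$. The twist $\{n\}$ acts by $q^{-n}$. Now take the trace of Frobenius at $(M',N')$ in Proposition \ref{filtration}.
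\end{proof}

\end{document}
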